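# Long-time stabilization of trapless dipolar Bose-Einstein condensates by balanced temporal modulation of the contact and dipolar interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quasi-two-dimensional Gross-Pitaevskii equation of a trapless dipolar condensate whose scattering length and dipolar length oscillate in phase with equal amplitudes. We prove that this balanced drive prevents collapse at arbitrarily strong mean attraction. The required amplitude is explicit and independent of the atom number, and for strong attraction it is the exact threshold for the averaged energy. In the full time-dependent equation, smooth self-bound clouds survive for a time that grows as a power of the drive frequency. Axially symmetric clouds survive longer than every power. We also prove that the balance is necessary in this limit: otherwise arbitrarily small smooth perturbations produce a large kinetic energy within logarithmically many periods.

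## I. Introduction

An attractive planar Bose-Einstein condensate (BEC) without a radial trap generally collapses or spreads. Saito and Ueda [1] and Abdullaev *et al.* [2] proposed to stabilize it by rapidly modulating the scattering length, in analogy with the Kapitza pendulum. Itin *et al.* [3] later pointed out that simulations give only slowly decaying states.

Sabari and Dey [4] applied this idea to dipolar condensates. Using a Gaussian ansatz and Kapitza averaging, they found a minimum of the effective potential. Their simulations gave lifetimes of 2 to 50 time units. Three-body interactions were added in Ref. [5], again by variational and numerical methods.

Rigorous results on strong modulation concern the averaged equation. Zharnitsky and Pelinovsky [6] derived it for contact interactions, and Kevrekidis *et al.* [7] proved that its smooth solutions have bounded kinetic energy. Abdullaev *et al.* [8] recently treated two components. They describe the rigorous analysis of the time-dependent system as open, and they find that the solitons are quickly destroyed far above the critical atom number.

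Our objective is to prove stabilization in the time-dependent model of Ref. [4], at any distance above the collapse threshold. The new ingredient is to modulate the dipolar length $a_{dd}$, which is tunable [9], together with the scattering length $a$. At short wavelengths the planar interaction depends only on $a-a_{dd}$. Equal amplitudes therefore cancel, to leading order, the coupling to the Faraday waves [10] that resonate with the drive. The Kapitza repulsion survives, and it prevents collapse when the common amplitude satisfies

$$|\epsilon_1|>\frac{\sqrt2}{3}\,\frac{\Omega}{\omega_z}\,(\bar a_{dd}-\epsilon_0). \tag{1}$$

Here $\epsilon_0$ and $\bar a_{dd}$ are the mean lengths, $\Omega$ is the drive frequency and $\omega_z$ is the axial trap frequency. The main result is Theorem 2, which gives lower bounds on the lifetime under this condition.

Section II presents the model. Section III derives the threshold and the self-bound states. Section IV proves stability in the time-dependent equation. Section V treats the excitations produced by an unbalanced drive, and Section VI concludes.

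## II. Nonlinear nonlocal model

Consider $N$ atoms polarized along the confined axis. All lengths are measured in units of the axial oscillator length, and time in units of $1/\omega_z$. Without the radial trap, Eq. (3) of Ref. [4] reads

$$i\psi_t=\Big[-\tfrac12\Delta+\Lambda(a-a_{dd})\,n+3\Lambda a_{dd}\,\Phi\Big]\psi,\qquad n=|\psi|^2,\quad \Phi=W*n. \tag{2}$$

Here $x\in\mathbb R^2$, $\int n=1$ and $\Lambda=2\sqrt{2\pi}N$. The usual dipolar kernel is $h_{2D}=3w-1$, where $w$ is the Fourier transform of $W$:

$$w(k)=1-\sqrt{\tfrac\pi2}\,k\,e^{k^2/2}\operatorname{erfc}\frac{k}{\sqrt2}=\int_{\mathbb R}\frac{d\nu(y)}{y^2+k^2},\qquad d\nu=\frac{y^2e^{-y^2/2}}{\sqrt{2\pi}}\,dy .$$

Since $\int y^{-2}d\nu=\int d\nu=1$ and $\int y^2d\nu=3$, the function $w$ is decreasing and

$$0<w\le\min(1,k^{-2}),\qquad 1-k^2w\le 3k^{-2},\qquad \lim_{k\to\infty}k^2(1-k^2w)=3. \tag{3}$$

Write $r=|x|$ and $\langle x\rangle=\sqrt{1+r^2}$. In real space $W=(2\pi)^{-1}\int K_0(|y|r)\,d\nu$. The Bessel functions decay exponentially and obey $K_0(z)\le K_1(z)\le1/z$ and $1-zK_1(z)\le Cz$. Hence

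$$W+|\nabla W|\le \frac{C}{r\langle x\rangle^{2}},\qquad \Big|\nabla W+\frac{x}{2\pi r^2}\Big|\le C. \tag{4}$$

We call a function *smooth* if it belongs to $H^\infty=\bigcap_sH^s$. Since $H^2$ is an algebra, smooth data give a unique smooth solution of Eq. (2), which continues as long as its $H^2$ norm stays finite. Radial symmetry is preserved.

The drive is

$$a=\epsilon_0+\epsilon_1\cos\Omega t,\qquad a_{dd}=\bar a_{dd}+\epsilon_d\cos\Omega t,\qquad \epsilon_0<0\le\bar a_{dd}.$$

These are the signs for which Ref. [4] found stabilization. We define

$$\gamma=\Lambda(\bar a_{dd}-\epsilon_0),\quad D=3\Lambda\bar a_{dd},\quad \alpha=\frac{\Lambda(\epsilon_1-\epsilon_d)}{\Omega},\quad \beta=\frac{3\Lambda\epsilon_d}{\Omega},\quad b=\frac{|\beta|}{\sqrt2},$$

so that $0\le D<3\gamma$. We let $\Omega\to\infty$ with these parameters fixed, which keeps the Kapitza potential fixed. The drive is *balanced* if $\alpha=0$, and we assume this until Sec. V. Condition (1) then reads $b>\gamma$.

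Following Ref. [6], we remove the large term by setting

$$\psi=e^{-i\beta\sin\tau\,\Phi}\,u,\qquad \tau=\Omega t .$$

Thus $|u|^2=n$ and $u(0)=\psi(0)$. With $A=-\beta\sin\tau\,\nabla\Phi$ and $\mathbf j=\operatorname{Im}(\bar u\nabla u)$, the continuity equation is $n_t=-\operatorname{div}(\mathbf j+nA)$. Equation (2) becomes, exactly,

$$u_t=\tfrac i2\Delta u-A\cdot\nabla u-\tfrac12(\operatorname{div}A)u-iVu, \tag{5}$$

$$V=-\gamma n+D\Phi+\tfrac12|A|^2+\beta\sin\tau\;W*\operatorname{div}(\mathbf j+nA).$$

This is Hamilton's equation $iu_t=\delta H/\delta\bar u$ for

$$H(u,\tau)=\tfrac12\int\big(|(\nabla+iA)u|^2-\gamma n^2+Dn\Phi\big).$$

The average of $H$ over $\tau$ is

$$\mathcal E(u)=\tfrac12\int\big(|\nabla u|^2+b^2n|\nabla\Phi|^2-\gamma n^2+Dn\Phi\big). \tag{6}$$

## III. Variational results

Let $e$ be the infimum of $\mathcal E$ over normalized radial functions in $H^1$. By Eq. (4) and Young's inequality, $\|\nabla\Phi\|_4\le C\|n\|_2$. The interaction terms in Eq. (6) are therefore continuous for $u\in L^4$.

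It follows that $\mathcal E(u)\ge e$ also for radial $u$ with $\|u\|_2<1$. Indeed, one can add a radial function $\lambda\phi(\lambda x)$ that carries the missing norm, normalize, and let $\lambda\to0$.

### A. Threshold

We complete a square, as in self-dual Chern-Simons theory [11]. The corresponding sharp inequality for a purely logarithmic kernel is proved in Ref. [12].

Let $b>\gamma$ and $\vartheta=\sqrt{\gamma/b}$. Expanding $\|\vartheta\nabla u-bu\nabla\Phi\|_2^2\ge0$ gives

$$\vartheta^2\|\nabla u\|_2^2+b^2\!\int n|\nabla\Phi|^2\ \ge\ \vartheta b\int k^2w\,|\hat n|^2\frac{d^2k}{(2\pi)^2}.$$

By Eq. (3), $k^2w\ge\vartheta$ for $k^2\ge3/(1-\vartheta)$. For smaller $k$ we use $|\hat n|\le1$. Since $D\int n\Phi\ge0$, every normalized $u$, radial or not, satisfies

$$2\mathcal E(u)\ge\Big(1-\frac\gamma b\Big)\|\nabla u\|_2^2-\frac{3\gamma}{4\pi(1-\vartheta)}. \tag{7}$$

Now let $b=\gamma\ge4\pi$. The same square gives the identity

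$$2\mathcal E(u)=\|\nabla u-bu\nabla\Phi\|_2^2-\int\big[b(1-k^2w)-Dw\big]|\hat n|^2\frac{d^2k}{(2\pi)^2}. \tag{8}$$

Take $u_\lambda=2b^{-1/2}\lambda/(1+\lambda^2r^2)$, for which $\int n_\lambda=4\pi/b\le1$. Gauss's law shows that

$$\nabla u_\lambda=-b\,u_\lambda\Big(\frac{x}{2\pi r^2}*n_\lambda\Big).$$

By Eq. (4), the first term of Eq. (8) is then bounded as $\lambda\to\infty$. In the second term, the bracket behaves as $(3\gamma-D)/k^2>0$ at large $k$, while $\hat n_\lambda\to4\pi/b$ pointwise. Fatou's lemma gives $\mathcal E(u_\lambda)\to-\infty$. Since $\mathcal E$ increases with $b$, we have $e=-\infty$ for all $b\le\gamma$.

### B. Self-bound states

For $\gamma\ge4\pi$, fix one $u_\lambda$ with negative energy at $b=\gamma$. Continuity in $b$ shows that $e<0$ on an interval of values $b>\gamma$.

A second sufficient condition uses the Townes constant $g_T=\min\|\nabla u\|_2^2/\int n^2\approx5.85$, taken over normalized functions [13]. If $R$ is its radial minimizer, then as $\lambda\to0$

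$$2\mathcal E(\lambda R(\lambda\,\cdot))\le\lambda^2(g_T-\gamma+D)\int R^4+O(\lambda^6).$$

So $e<0$ for every $b$ when $\gamma-D>g_T$.

Suppose that $b>\gamma$ and $e<0$. By Eq. (7) and radial compactness [14], a minimizing sequence has a subsequence that converges weakly in $H^1$ and strongly in $L^4$. Its limit satisfies $\mathcal E(u)\le e$, and hence $\mathcal E(u)=e$. Thus $u\ne0$ and the gradients converge strongly.

It remains to exclude $\|u\|_2<1$. In that case $u$ would be an unconstrained critical point, so that

$$(ru')'=2rUu,\qquad U=-\gamma n+D\Phi+\tfrac{b^2}2|\nabla\Phi|^2-b^2W*\operatorname{div}(n\nabla\Phi).$$

Here $U\in L^1(\mathbb R^2)$, because $W,\nabla W\in L^1$. Put

$$S=\sup_{r\ge r_0}r^{1/2}|u|,\qquad I=\int_{r_0}^\infty|U|\,r\,dr .$$

The number $S$ is finite for radial $H^1$ functions [14]. The quantity $ru'$ has a limit at infinity, which must vanish because $\nabla u\in L^2$. Integrating twice from infinity gives $|ru'|\le2SIr^{-1/2}$ and then $S\le4SI$. For large $r_0$ this forces $S=0$, and uniqueness for the differential equation gives $u\equiv0$, a contradiction. Hence $\|u\|_2=1$, and the convergence is strong in $H^1$.

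We have proved the following.

**Theorem 1.**

(a) *If $b>\gamma$, the bound (7) holds. For $\gamma\ge4\pi$, the energy $\mathcal E$ is bounded below on normalized states if and only if $b>\gamma$.*

(b) *If $b>\gamma$ and $e<0$, the set $\mathcal G$ of normalized radial minimizers is nonempty, and every radial minimizing sequence is precompact in $H^1$.*

(c) *One has $e<0$ if $\gamma-D>g_T$. One also has $e<0$ if $\gamma\ge4\pi$ and $b-\gamma$ is sufficiently small.*

Clouds with $\mathcal E(\psi_0)<0$ and finite width collapse when the drive is absent. The undriven energy $E_0$, which is Eq. (6) with $b=0$, is then negative too. The standard virial argument [15] gives

$$\frac{d^2}{dt^2}\int r^2n=4E_0+D\int kw'(k)|\hat n|^2\frac{d^2k}{(2\pi)^2}\le4E_0<0,$$

so the solution blows up in finite time.

## IV. Dynamical results

The true evolution does not conserve $\mathcal E$. We show that high derivatives of $u$ grow slowly, uniformly in $\Omega$, and that they control the drift of $\mathcal E$.

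### A. Growth of high derivatives

Fix an integer $s\ge2$. Let $u$ be a smooth normalized solution of Eq. (5) on $[0,T]$, with $\|u(t)\|_{H^1}\le K_1$ and $\|u(0)\|_{H^s}\le K$. Put $Y=\sup_{t\le T}\|u(t)\|_{H^s}\ge1$. We prove that

$$Y\lesssim(1+T)^{24s}\quad\text{in general},\qquad Y\lesssim1+T\quad\text{for radial }u. \tag{9}$$

The constants hidden in $\lesssim$ never depend on $\Omega$ or $T$. The tools are Morawetz multipliers [16], their density-dependent version [17], and Strichartz estimates on short intervals [18].

**Local estimates.** For small $\eta>0$, put $\ell=Y^\eta$ and $p=2/(1-\eta)>2$. The Gagliardo-Nirenberg inequality gives $\|u\|_\infty\lesssim\|u\|_{W^{1,p}}\lesssim\ell$. Also $\|A\|_\infty\lesssim\|\nabla W\|_{3/2}\|n\|_3\lesssim1$.

Tile the plane with unit squares $Q$, labelled by their centres. We use Moser's product inequality on each square: for $|\sigma|+|\sigma'|\le m$,

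$$\|\partial^\sigma f\,\partial^{\sigma'}g\|_{L^2(Q)}\lesssim\|f\|_{L^\infty(Q)}\|g\|_{H^m(Q)}+\|g\|_{L^\infty(Q)}\|f\|_{H^m(Q)}.$$

Let $q$ denote the collection $(V,A,\nabla A)$. For $1\le m\le s$,

$$\|q\|_{L^\infty(Q)}\lesssim\sum_{Q'}\langle Q-Q'\rangle^{-3}\|u\|_{L^\infty(Q')}\|u\|_{W^{1,p}(Q')}, \tag{10}$$

$$\|q\|_{H^m}\lesssim\ell^2\Big(\sum_Q\|u\|_{L^\infty(Q)}^2\|u\|_{H^m(Q)}^2\Big)^{1/2}. \tag{11}$$

To obtain Eq. (10), note that the nonlocal terms are convolutions of $W$ or $\nabla W$ with $n$, $\nabla n$, $\mathbf j$ or $nA$, and that $|A|^2\lesssim|A|$. Apply Hölder's inequality on each square, using Eq. (4) and the fact that the exponent dual to $p$ is below 2.

For Eq. (11), Moser's inequality bounds $\|n\|_{H^m}+\|\mathbf j\|_{H^{m-1}}$ by the square root on the right. Convolution with $W$ gains two derivatives, by Eq. (3). The products $nA$ and $|A|^2$ cost at most a factor $\ell^2$. This gain of two derivatives is what the balance $\alpha=0$ provides.

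**Two differential inequalities.** For $|\sigma|\le m$, the derivative $v=\partial^\sigma u$ satisfies

$$v_t=\tfrac i2\Delta v-A\cdot\nabla v+f_\sigma .$$

Here $f_\sigma$ is a sum of products of a derivative of $q$ and a derivative of $u$, of total order at most $m$. Hence

$$\|f_\sigma\|_{L^2(Q)}\lesssim\|q\|_{L^\infty(Q)}\|u\|_{H^m(Q)}+\|u\|_{L^\infty(Q)}\|q\|_{H^m(Q)}. \tag{12}$$

Integrating the transport term by parts gives

$$\frac{d}{dt}\|u\|_{H^s}^2\lesssim\sum_{|\sigma|\le s}\int\big(|q||v|+|f_\sigma|\big)|v|. \tag{13}$$

Next, let $\chi(x,t)$ be real, with bounded spatial derivatives of orders one to four. Define

$$M=\sum_{|\sigma|\le s-1}\operatorname{Im}\int\bar v\,\nabla\chi\cdot\nabla v .$$

Interpolation gives $|M|\lesssim\|u\|_{H^{s-1}}\|u\|_{H^s}\lesssim Y^{2-1/s}$. For each $\sigma$, the free evolution contributes to $\dot M$ the amount

$$\int\nabla\bar v\cdot(\nabla^2\chi)\nabla v-\tfrac14\int(\Delta^2\chi)|v|^2,$$

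and the remaining terms of the equation contribute

$$\operatorname{Im}\int\overline{(f_\sigma-A\cdot\nabla v)}\,(2\nabla\chi\cdot\nabla v+v\Delta\chi).$$

The part of the last expression that is quadratic in $\nabla v$ is integrated by parts, using

$$2\operatorname{Im}(\partial_i\bar v\,\partial_kv)=\partial_i\operatorname{Im}(\bar v\partial_kv)-\partial_k\operatorname{Im}(\bar v\partial_iv).$$

Including the time dependence of $\chi$, we obtain

$$\dot M\ge\sum_{|\sigma|\le s-1}\int\Big\{\nabla\bar v\cdot(\nabla^2\chi)\nabla v-C\Big[\big(|\Delta^2\chi|+|\nabla\chi_t|+|q|\big)|v|+|f_\sigma|\Big]\big(|v|+|\nabla v|\big)\Big\}. \tag{14}$$

**Radial solutions.** The square $Q$ has at least $c\langle Q\rangle$ disjoint rotated copies, so $\|u\|_{H^m(Q)}\lesssim\langle Q\rangle^{-1/2}\|u\|_{H^m}$. Interpolating between $m=1$ and $m=2$ gives $\|u\|_{W^{1,p}(Q)}\lesssim\ell\langle Q\rangle^{-1/2}$.

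Define $G_m^2=\sum_Q\langle Q\rangle^{-1}\|u\|_{H^m(Q)}^2$. Equations (10)–(12) yield

$$|q|\lesssim\ell^2\langle x\rangle^{-1},\qquad \|q\|_{H^m}\lesssim\ell^3G_m,\qquad \|\langle x\rangle^{1/2}f_\sigma\|_2\lesssim\ell^4G_m .$$

The right side of Eq. (13) is therefore $\lesssim\ell^4G_s^2$.

Choose the radial weight with $\chi'(r)=\int_0^r\langle y\rangle^{-1-\eta}dy$. Then $\nabla^2\chi\ge\langle x\rangle^{-1-\eta}$ and $|\Delta^2\chi|\lesssim\langle x\rangle^{-1}$. Since

$$\langle x\rangle^{-1}\le\ell^2\langle x\rangle^{-1-\eta}+Y^{-2},$$

the positive term in Eq. (14) is at least $c\ell^{-2}G_s^2-C$. The error term is $\lesssim\ell^4G_{s-1}G_s$. Interpolation on each square, followed by Hölder's inequality, gives $G_{s-1}\lesssim G_s^{1-1/s}$. Young's inequality then yields

$$\dot M\ge c'\ell^{-2}G_s^2-C\ell^{12s}.$$

Integrating this bound and inserting it into Eq. (13), we find

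$$Y^2\lesssim1+\ell^6Y^{2-1/s}+T\ell^{12s+6}.$$

Take $\eta=1/(12s+6)$. The last term is then $TY$, and the middle term is a power of $Y$ below two. Hence $Y\lesssim1+T$.

**General solutions.** Equations (5) and (10) give $\|u_t-\frac i2\Delta u\|_2\lesssim\ell^2$. The Littlewood-Paley piece of $u$ at frequency $\lambda\ge1$ has $L^2$ norm $\lesssim1/\lambda$. By the $L^4_{t,x}$ Strichartz estimate, its norm on a time interval of length $1/\lambda$ is $\lesssim\ell^2/\lambda$.

Summing over intervals and applying Bernstein's inequality bounds its $L^4([0,T];L^\infty)$ norm by $C\ell^2(1+T)^{1/4}\lambda^{-1/4}$. The Hölder norm $Z(t)=\|u(t)\|_{C^{1/5}}$ therefore satisfies

$$\int_0^TZ\,dt\lesssim\ell^2(1+T).$$

Now choose $\nabla\chi=(x/\langle x\rangle)*n$. Then $\nabla^2\chi\ge\rho$, where $\rho=\langle x\rangle^{-3}*n$. The continuity equation gives $|\nabla\chi_t|\lesssim\|\mathbf j+nA\|_1\lesssim1$. By Eqs. (10)–(12), the error term in Eq. (14) is $\lesssim\ell^4Y^{2-1/s}$. With $G^2=\sum_{|\sigma|\le s}\int\rho|\partial^\sigma u|^2$, we obtain

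$$\int_0^TG^2dt\lesssim(1+T)\,\ell^4Y^{2-1/s}.$$

For any $\lambda\ge1$, averaging over a subsquare of side $1/\lambda$ shows that

$$\|u\|_{L^\infty(Q)}\lesssim\lambda\|u\|_{L^2(Q)}+\lambda^{-1/5}Z .$$

The weight $\rho$ varies by a bounded factor on each square. By Eq. (10) and the Cauchy-Schwarz inequality, both $\|u\|_{L^\infty(Q)}$ and $\ell^{-1}\|q\|_{L^\infty(Q)}$ are thus $\lesssim\lambda\rho(Q)^{1/2}+\lambda^{-1/5}Z$. Since $\|q\|_{H^s}\lesssim\ell^3Y$, the right side of Eq. (13) is $\lesssim\ell^3Y(\lambda G+\lambda^{-1/5}ZY)$.

Taking $\lambda=Y^{5/(12s)}$ and integrating in time gives

$$Y^2\lesssim1+(1+T)\,\ell^5\,Y^{2-1/(12s)}.$$

The choice $\eta=1/(120s)$ completes the proof of Eq. (9).

### B. An almost conserved energy

We use classical Lie-series averaging. Let $\mathcal A$ be the space of real functionals that are trigonometric polynomials in $\tau$ and polynomials in $u,\bar u$, and whose gradients are continuous polynomial maps $H^\infty\to H^\infty$. It contains $H$. It is closed under the Poisson bracket, because the vector field of a bracket is, up to sign, the commutator of two such vector fields. By continuity, each element is bounded by $C\|u\|_{H^k}^k$ on normalized states, for some integer $k\ge2$.

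Adjoin an element $\mathcal I$ with $\{F,\mathcal I\}=\partial_\tau F$. Along solutions,

$$\dot F=\Omega\{F,\mathcal I+\Omega^{-1}H\}.$$

Work with formal series in $\Omega^{-1}$. For $B\in\mathcal A$, the bracket-preserving map $\exp(\Omega^{-m}\{\cdot,B\})$ changes the term of order $\Omega^{-m}$ in the extended Hamiltonian by $-\partial_\tau B$. It leaves lower orders unchanged. The oscillating parts can therefore be removed order by order, which gives a formal automorphism $\mathcal T$ with

$$\mathcal T(\mathcal I+\Omega^{-1}H)=\mathcal I+\Omega^{-1}\bar H,\qquad \partial_\tau\bar H=0,\qquad \bar H=\mathcal E+O(\Omega^{-1}).$$

The series $\mathcal T^{-1}\bar H=\sum_m\Omega^{-m}F_m$ commutes with $\mathcal I+\Omega^{-1}H$. Thus $F_m\in\mathcal A$, $F_0=\mathcal E$ and $\partial_\tau F_{m+1}+\{F_m,H\}=0$. No convergence is needed, since each truncation obeys the exact identity

$$\frac d{dt}\sum_{m=0}^L\Omega^{-m}F_m=\Omega^{-L}\{F_L,H\}.$$

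Hence, for each $L\ge1$ there is an integer $k=k(L)$ such that

$$|\mathcal E(u(t))-\mathcal E(u(0))|\le C\big(\Omega^{-1}+t\,\Omega^{-L}\big)\sup_{t'\le t}\|u(t')\|_{H^k}^k. \tag{15}$$

### C. Lifetime

Let $b>\gamma$. As long as $\mathcal E(u(t))\le\mathcal E(u(0))+1$, Eq. (7) bounds the $H^1$ norm, so Eq. (9) applies.

For general data, take $L=1$ and $s=k(1)$. The right side of Eq. (15) is $\lesssim\Omega^{-1}(1+t)^{1+24s^2}$. This is $O(\Omega^{-1/2})$ for $t\le\Omega^{P_0}$, where $P_0=1/(2+48s^2)$.

For radial data and any integer $P\ge1$, take $L=P+1$ and $s=2Pk(L)^2$. The growth rate in Eq. (9) is independent of $s$, so interpolation with $L^2$, as in Ref. [19], gives $\|u\|_{H^k}^k\lesssim(1+t)^{1/(2P)}$. The right side of Eq. (15) is then $O(\Omega^{-1/2})$ for $t\le\Omega^P$.

In both cases, when $\Omega$ is large, the energy cannot reach $\mathcal E(u(0))+1$ during these times. The $H^s$ norm therefore stays finite and the solution continues. We also have $\|\nabla\psi\|_2\le\|\nabla u\|_2+\|A\|_\infty$ and $\gamma\int n^2\ge-2\mathcal E(u)$. Finally, by Theorem 1(b), normalized radial states with energy close to $e$ are close to $\mathcal G$. Together these facts prove the main result.

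**Theorem 2.** *Let the drive be balanced and satisfy Eq. (1). Take $P=P_0$, an absolute positive constant, for general data, and any $P>0$ for radial data. There is an integer $s=s(P)$ with the following property.*

*For every $K$ there are $C$ and $\Omega_0$ such that, if $\Omega\ge\Omega_0$ and $\psi_0$ is smooth and normalized with $\|\psi_0\|_{H^s}\le K$, then the solution of Eq. (2) exists for $0\le t\le\Omega^P$. Throughout this interval,*

$$|\mathcal E(u(t))-\mathcal E(\psi_0)|\le\frac C{\sqrt\Omega},\qquad \|\nabla\psi(t)\|_2\le C,\qquad \gamma\!\int n^2\ge-2\mathcal E(\psi_0)-\frac{C}{\sqrt\Omega}.$$

*If moreover $e<0$, then for every $\varepsilon>0$ there is $\delta>0$ such that radial data as above, within $H^1$ distance $\delta$ of $\mathcal G$, give $\operatorname{dist}_{H^1}(u(t),\mathcal G)<\varepsilon$ on the same interval. In this statement $\Omega_0$ also depends on $\varepsilon$.*

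The second inequality excludes collapse. The third excludes complete spreading whenever $\mathcal E(\psi_0)<0$, and such clouds of finite width collapse without the drive. Near $\mathcal G$, an arbitrarily small fraction of the atoms escapes.

The theorem tolerates a fixed mismatch $\Lambda(\epsilon_1-\epsilon_d)=c_1$ that is independent of $\Omega$. This only adds the zero-mean term $\frac12c_1\cos\tau\int n^2$ to $H$, and the proof is unchanged.

## V. Collective excitations

We now fix $\alpha\ne0$ and any $\beta$. This includes modulation of the contact interaction alone. We show that Faraday waves then destroy the uniform bound of Theorem 2.

Let $u_0$ be smooth, radial and normalized, with $n_0=|u_0|^2$. Put

$$h=\Omega^{-1/2},\qquad \mathcal P[f]=\alpha f+\beta W*f,\qquad \mathcal P_0[f]=-\gamma f+DW*f .$$

With $\psi=e^{-i\sin\tau\,\mathcal P[n_0]}v$, Eq. (2) becomes

$$iv_\tau=-\tfrac{h^2}2\big(\nabla-i\sin\tau\,\nabla\mathcal P[n_0]\big)^2v+\cos\tau\,\mathcal P[|v|^2-n_0]\,v+h^2\mathcal P_0[|v|^2]\,v. \tag{16}$$

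**Linear growth.** Perturb $u_0$ by $z=u_0(\xi+i\zeta)\cos(\kappa r/h)$, with real radial amplitudes supported in an annulus. To leading order in $h$,

$$\xi_\tau=\tfrac{\kappa^2}2\zeta,\qquad \zeta_\tau=-\big(\tfrac{\kappa^2}2+2\alpha n_0\cos\tau\big)\xi. \tag{17}$$

Let $\mu$ be the supremum of the Floquet growth rate over $x$ and $\kappa>0$. Differentiating $\xi^2+\zeta^2$ gives $\mu\le|\alpha|\|n_0\|_\infty$.

For $\kappa=1$, Eq. (17) is Mathieu's equation $\xi_{\tau\tau}+(\frac14+\alpha n_0\cos\tau)\xi=0$ at its principal resonance. It is unstable for all small $\alpha n_0\neq0$ [20]. Since $n_0$ takes all small positive values, $\mu>0$.

Fix an integer $s\ge1$ and put $\delta=h^{s+1}$. Choose $\kappa$ and a closed annulus, away from the origin, on which the growth rate is at least $\mu-\mu/(4s+4)$. There $u_0\ne0$. Start $(\xi,\zeta)$ in the unstable Floquet direction, with a smooth nonzero cutoff supported in the annulus, and take

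$$\psi_0^\Omega=\frac{u_0+\delta z(0)}{\|u_0+\delta z(0)\|_2}=u_0+O(h)\quad\text{in }H^s .$$

Let $\tau_*$ be the largest multiple of $2\pi$ with $\delta e^{\mu\tau_*}\le h^{1/2}$. Then $\tau_*=O(|\log h|)$ and $\|\delta z(\tau_*)\|_2\ge ch^{3/4}$.

**Nonlinear approximation.** To justify this growth we follow Grenier's method [21]. We seek

$$v_{\rm app}=u_0+\sum_{1\le j+m\le L}\delta^jh^mv_{jm},\qquad v_{10}=z .$$

Each $v_{jm}$ is a combination of $\cos(l\kappa r/h)$ and $\sin(l\kappa r/h)$ with $0\le l\le j$. Its amplitudes are smooth and independent of $h$, and they are supported in the annulus when $l\ge1$. The normalizing factor in $\psi_0^\Omega$ equals $(1+c\delta^2)^{-1/2}$ up to an error smaller than every power of $h$. Its expansion fixes the initial amplitudes.

The multiplier $w$ is the sum of a bounded function of compact support and a classical symbol of order $-2$. By the standard stationary-phase expansion, convolution with $W$ acts on each harmonic $l\ge1$ as an asymptotic series of differential operators in powers of $h$, starting at $h^2$. Equation (16) can therefore be solved recursively in $j+m$:

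- For $l\ge1$, the amplitudes obey forced versions of Eq. (17) with wave number $l\kappa$. The propagator and its $x$ derivatives are bounded by $C(1+\tau)^Ce^{\mu\tau}$.
- For $l=0$, the homogeneous equation is $ig_\tau=2\cos\tau\,\mathcal P[\operatorname{Re}(\bar u_0g)]u_0$. It conserves $\operatorname{Re}(\bar u_0g)$, so its propagator is bounded.

The forcing for $v_{jm}$ has total degree $j$ in $\delta$. By induction, the amplitudes of $v_{jm}$ are $O((1+\tau)^Ce^{j\mu\tau})$ in every Sobolev norm.

Use the norm $\|f\|_h=\|f\|_2+h^2\|\Delta f\|_2$. For $\tau\le\tau_*$, the residual in Eq. (16) and the initial error are $O(h^{L/2})$ in this norm, and

$$v_{\rm app}=u_0+\delta z+O(h|\log h|^C).$$

**Error estimate.** Let $\psi_{\rm app}=e^{-i\sin\tau\,\mathcal P[n_0]}v_{\rm app}$. For small $h$, the functions $(h\partial)^\sigma\psi_{\rm app}$ with $|\sigma|\le2$ are bounded pointwise by a constant independent of $L$. The free evolution preserves $\|\cdot\|_h$, and $\|fg\|_h\le Ch^{-1}\|f\|_h\|g\|_h$.

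As long as $\|\psi-\psi_{\rm app}\|_h\le h$, Duhamel's formula and Gronwall's inequality thus give

$$\|\psi-\psi_{\rm app}\|_h\le C_Lh^{L/2}e^{C_0\tau},$$

with $C_0$ independent of $L$. Since $e^{C_0\tau_*}\le h^{-C_0(s+1)/\mu}$, a sufficiently large $L$ makes the error at most $h^2$ up to $\tau_*$.

Finally, project $\psi(\tau_*)$ onto wave numbers above $\kappa/(2h)$. The projection of $u_0$ is $O(h)$ in $L^2$. The term $\delta z$ is retained up to $O(h)$, because $(h^2\Delta+\kappa^2)\delta z=O(h)$. Hence $\|\nabla\psi(\tau_*)\|_2\ge ch^{-1/4}$, which proves the following.

**Theorem 3.** *Let $\alpha\ne0$. For every smooth normalized radial $u_0$ and every $s$, there are smooth normalized radial data $\psi_0^\Omega$ that converge to $u_0$ in $H^s$ as $\Omega\to\infty$, and times $t_\Omega=O(\Omega^{-1}\log\Omega)$, such that*

$$\|\nabla\psi(t_\Omega)\|_2^2\ge c\,\Omega^{1/4}.$$

## VI. Conclusion

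Balanced modulation stabilizes the trapless dipolar condensate in the full time-dependent planar equation, for arbitrarily strong mean attraction. Compared with the Gaussian estimate and simulated lifetimes of Ref. [4], it gives an explicit threshold and a proved lifetime that can be made arbitrarily long. For axially symmetric clouds this lifetime exceeds every power of $\Omega$. Among in-phase drives with amplitudes proportional to $\Omega$, only the balanced one keeps the kinetic energy uniformly bounded.

The results have the following limits.

- The scheme requires modulating the dipolar interaction as well as the contact interaction.
- The bounds are asymptotic. We have not evaluated $\Omega_0$, and we do not claim an infinite lifetime.
- The threshold is sharp for the averaged energy. We have not proved dynamical collapse below it.
- Theorem 3 concerns $\Omega\to\infty$ at fixed $\alpha$, so it does not contradict simulations at moderate frequency.
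- We take Eq. (2) as the model, as does Ref. [4], where $\Omega/\omega_z$ ranges from about 3.5 to 8.4. A drive faster than $\omega_z$ can excite axial modes that this equation omits, and we make no claim about the three-dimensional equation.
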